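\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\numberwithin{equation}{section}
\newtheorem{defn}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H^2}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\us}{\underline\sigma}
\newcommand{\vp}{\varphi}

\begin{document}

\title{Radner Equilibria with Small Nonlinear Trading Costs:\\ a Corrector Approach to Endogenous Volatility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
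We prove that a Radner equilibrium exists when two mean--variance agents pay trading costs of any order $q\in[1,2]$, from proportional to quadratic, and both the drift and the volatility of the price are endogenous. The risk aversions may be arbitrary if the cost parameter $\lambda$ is small and the frictionless positions keep moving. The cost parameter may be arbitrary if the risk aversions are close. The endowment exposures are bounded and need not be Markovian. For $q<2$ we also find the leading corrections to the price and to its volatility. They are of order $\lambda^{2/(q+2)}$ and are governed by a derivative of the value of an ergodic control problem. A model with a Gaussian dividend serves as an illustration.
\end{abstract}

\noindent\textbf{Mathematics Subject Classification (2020):} 91B50, 91G15, 60H30, 93E20.

\medskip
\noindent\textbf{Keywords:} Radner equilibrium, transaction costs, nonlinear price impact, forward--backward equations, homogenization.

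\tableofcontents

\section{Introduction}

Trading costs change the way investors rebalance, and through this they change what assets are worth. Illiquidity discounts, and the effect of a transaction tax on volatility, can only be studied in a model where prices are set by market clearing. Such models are hard to solve. With costs, past positions become state variables that evolve forward in time. The price is fixed by its terminal payoff and evolves backward. Its volatility determines how many shares are needed for a given hedge, and so feeds back into the positions.

Much of the rigorous literature breaks this loop. The volatility is exogenous in \cite{BFHM}, the asset in \cite{Weston} is an annuity, and the equilibria of \cite{HM} are asymptotic. A tractable special model with proportional costs is studied in \cite{LQ}. For general data and endogenous volatility, the main existence theorem is due to Herdegen, Muhle-Karbe and Possama\"i \cite{HMP}. It requires quadratic costs and sufficiently similar risk aversions. With quadratic costs and linear state dynamics the problem reduces to Riccati equations \cite{HMP,MSY}. In practice, however, spreads and taxes are proportional, and estimates of price impact point to costs of an order near $3/2$ \cite{ATHL}. Gonon, Muhle-Karbe and Shi \cite{GMS} derived the fully coupled forward--backward system for general convex costs. They observed that no known well-posedness result covers it, and solved it numerically. Formal expansions for small costs appear in \cite{Shi}. To our knowledge, existence for this system has remained open for every non-quadratic power, even for small costs or close risk aversions.

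This article proves existence in both of these regimes, for all powers $q\in[1,2]$. For small costs the risk aversions are unrestricted, which goes beyond \cite{HMP} also when $q=2$. We then expand the equilibrium. With proportional costs, for instance, the price moves by an amount of order $\lambda^{2/3}$, which is much larger than the spread.

The guiding idea comes from the work of Bayraktar, Cay\'e and Ekren \cite{BCE} on portfolio choice with small nonlinear price impact at exogenous prices, which builds on \cite{ST,GW,CHM}. There, the rescaled distance to the frictionless position is treated as a fast variable, and its effect is summarized by an ergodic corrector equation. We use this separation of time scales in two ways. First, because the fast variable is quickly pulled back, the agents must trade in every short time window. Trading pins down their marginal valuations. We turn this into a Poincar\'e-type inequality, which shows that the feedback from volatility to positions and back is a contraction. Second, the corrector gives the leading order of the agents' joint loss. By convexity, the derivative of this loss with respect to the volatility of the frictionless position is the correction to the volatility of the price.

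Two difficulties have to be overcome. For $q<2$ the trading rate does not respond to small marginal valuations at first order, so the monotonicity method for forward--backward equations \cite{PW} gives no small constant by itself. The Poincar\'e inequality supplies it. Moreover, the system is quadratic in the volatility, whereas our contraction holds in $L^2$. We therefore truncate the volatility, and show afterwards that the truncation is inactive by resampling Brownian increments, a technique taken from \cite{GY}.

We do not remove smallness altogether: large costs combined with very different risk aversions remain open. Unbounded exposures, such as those in the linear benchmark of \cite{GMS}, are not covered either.

Section~\ref{s.model} describes the economy, Section~\ref{s.main} contains the results, and Section~\ref{s.example} works out an example. The estimates for the agents' problem are collected in Section~\ref{s.est} and used in Section~\ref{s.proof} to prove the theorems. The Appendix computes the leading order of the joint loss.

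\subsection{Notation}
We work on $[0,T]$ with a $d$-dimensional Brownian motion $W$ and its augmented filtration $(\cF_t)$. We write $\E_t$ and $\P_t$ for conditioning on $\cF_t$. For a predictable process $X$, let $\|X\|_\infty$ be its essential supremum and
\[
\|X\|^2=\E\int_0^T|X_r|^2dr,\qquad [X]^2=\sup_{t\le T}\operatorname{ess\,sup}\E_t\int_t^T|X_r|^2dr .
\]
The space of processes with $\|X\|<\infty$ is $\HH$. For $x\in\R$ we set $x^{(\alpha)}=\operatorname{sign}(x)|x|^\alpha$. For $q>1$, $m=q/(q-1)\ge2$ is the conjugate exponent. The letter $C$ denotes constants that do not depend on $\lambda$.

\section{The Model}\label{s.model}
\subsection{Equilibrium Without Friction}
We use the economy of \cite{HMP,GMS}. A safe asset has price one. A risky asset is in supply $s\in\R$ and pays a dividend $\mathfrak S$ at time $T$. Its price
\begin{equation}\label{price}
dS_t=\mu_t\,dt+\sigma_t\cdot dW_t,\qquad S_T=\mathfrak S,
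\end{equation}
is to be determined. Agent $n\in\{1,2\}$ has risk aversion $\gamma^n>0$ and a random endowment with $\R^d$-valued exposure $\beta^n$ to $W$. Without costs, she chooses her position $\vp$ to maximize
\[
J^n(\vp)=\E\int_0^T\Big(\vp_t\mu_t-\frac{\gamma^n}{2}|\vp_t\sigma_t+\beta^n_t|^2\Big)dt .
\]
Define
\[
\Gamma=\frac{\gamma^1+\gamma^2}{2},\quad \bar\gamma=\frac{\gamma^1\gamma^2}{2\Gamma},\quad c=\frac{\gamma^1-\gamma^2}{2\Gamma},\quad \theta=\frac{\gamma^2s}{2\Gamma},\quad b=\beta^1+\beta^2,\quad \beta=\frac{\gamma^1\beta^1-\gamma^2\beta^2}{2\Gamma}.
\]
Pointwise maximization and market clearing lead to the backward equation
\begin{equation}\label{fless}
d\bar S=\bar\gamma\,\bar\sigma\cdot(s\bar\sigma+b)\,dt+\bar\sigma\cdot dW,\qquad \bar S_T=\mathfrak S .
\end{equation}
The position of agent 1 is then $\bar\zeta=\theta-\beta\cdot\bar\sigma/|\bar\sigma|^2$.

\begin{assumption}\label{a.base}
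The processes $\beta^1,\beta^2$ are predictable and bounded. Equation \eqref{fless} has a solution such that $\bar\sigma$ is bounded and $|\bar\sigma|\ge\us$ for a constant $\us>0$.
\end{assumption}

Let $W'$ be an independent copy of $W$ and let $t_0<t_1$. Denote by $\tilde W$ the Brownian motion whose increments are those of $W'$ on $(t_0,t_1]$ and those of $W$ elsewhere. For a functional $X$ of $W$, let $\tilde X$ be the same functional of $\tilde W$.

\begin{assumption}\label{a.reg}
Let $\Xi=(\bar\sigma,\beta^1,\beta^2)$. There is $L$ such that $\E_{t_0}|\Xi_r-\tilde\Xi_r|^2\le L(t_1-t_0)$ for all $t_0<t_1$ and almost all $r$.
\end{assumption}

\begin{assumption}\label{a.active}
We have $d\bar\zeta=u\,dt+v\cdot dW$ with $u$ and $v$ bounded. There is $p>0$ such that, for every $h\in(0,T]$ and some $\omega(h)>0$,
\begin{equation}\label{osc}
\P_t\Big(\max_{[t,t+h]}\bar\zeta-\min_{[t,t+h]}\bar\zeta\ge\omega(h)\Big)\ge p\qquad\text{for all }t\le T-h .
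\end{equation}
\end{assumption}

\begin{remark}
(i) Assumption~\ref{a.reg} holds if $\Xi_t$ is a uniformly Lipschitz function of the current value, or of the past path, of a diffusion with bounded Lipschitz coefficients.

(ii) Condition \eqref{osc} says that the frictionless position never comes to rest. No rate is imposed on $\omega(h)$, and $v$ may vanish.
\end{remark}

\subsection{Equilibrium with Trading Costs}
Fix $q\in[1,2]$, $\lambda>0$, and initial positions with $\vp^1_{0-}+\vp^2_{0-}=s$. A strategy is an adapted right-continuous process of finite variation that starts from the agent's initial position. Its cost is
\[
\cC(\vp)=\frac\lambda q\int_0^T|\dot\vp_t|^q\,dt\quad(q>1),\qquad \cC(\vp)=\lambda\int_{[0,T]}|d\vp_t|\quad(q=1).
\]
For $q>1$ the cost is infinite unless $\vp$ is absolutely continuous and has no initial jump. A strategy is admissible if $\|\vp\|+\E\,\cC(\vp)<\infty$.

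\begin{defn}
A Radner equilibrium consists of a price \eqref{price} with bounded $\mu,\sigma$ and of admissible strategies with $\vp^1+\vp^2=s$, such that $\vp^n$ maximizes $J^n(\vp)-\E\,\cC(\vp)$ over the admissible strategies of agent $n$.
\end{defn}

Write $\vp=\vp^1$, $\sigma=\bar\sigma+z$ and $\vartheta=\bar\gamma(2s\bar\sigma+b)$. After the substitution $S=\bar S+Q+cY$, the system of \cite{HMP,GMS} reads
\begin{align}
&dY=F\,dt+Z\cdot dW,\quad Y_T=0,\qquad F=\Gamma|\sigma|^2\Big(\vp-\theta+\frac{\beta\cdot\sigma}{|\sigma|^2}\Big),\label{sysY}\\
&Y=\lambda\dot\vp^{(q-1)}\quad(q>1),\qquad |Y|\le\lambda\ \text{ and }\ Y\,d\vp=\lambda|d\vp|\quad(q=1),\label{foc}\\
&dQ=(\vartheta\cdot z+\bar\gamma s|z|^2)\,dt+N\cdot dW,\quad Q_T=0,\qquad z=N+cZ.\label{sysQ}
\end{align}
Here $Y$ is the marginal valuation of agent 1 in excess of the price. We check in Section~\ref{s.verif} that the solution we construct is an equilibrium.

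\section{Main Results}\label{s.main}
\subsection{The Corrector Equation}
Set $\tau=\lambda^{2/(q+2)}$.

\paragraph{Heuristic motivation.} Let $\bar a=\Gamma|\bar\sigma|^2$ and consider the fast variable $\xi=(\vp-\bar\zeta)/\sqrt\tau$. It moves on the time scale $\tau$, on which $\bar a$ and $v$ are nearly constant. As in \cite{BCE}, one expects the loss per unit of time to be $\tau\Lambda(\bar a,|v|)$, where, for $q>1$, the pair $(\varpi,\Lambda)$ solves
\begin{equation}\label{corr}
\frac{\nu^2}{2}\varpi''-\frac1m|\varpi'|^m+\frac a2\xi^2=\Lambda(a,\nu),\qquad \xi\in\R .
\end{equation}
This suggests $Y\approx-\tau^{3/2}\varpi'(\xi)$ and $Z\approx\tau\varpi''(\xi)v$. The volatility correction is thus small but rapidly oscillating, and the price should feel only its local average.

\medskip
We need the following known facts, first for $a=\nu=1$. If $1<q<2$, there is a constant $\Lambda_q>0$ for which \eqref{corr} has an even convex $C^2$ solution such that $\varpi(0)=0$, $\varpi''$ is bounded, and $|\varpi'(\xi)|/|\xi|^{2/m}$ has a positive finite limit at infinity. Up to rescaling, this is the solution found in \cite{GW}, and the bound on $\varpi''$ is \cite[Lemma 4.1]{BCE}.

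If $q=1$, let $\ell_1=(3/2)^{1/3}$, $\Lambda_1=\ell_1^2/2$, $\varpi(0)=\varpi'(0)=0$ and $\varpi''=(\ell_1^2-\xi^2)^+$. Then $|\varpi'|\le1$ and $\varpi'(\pm\ell_1)=\pm1$. Moreover $\frac12\varpi''+\frac12\xi^2\ge\Lambda_1$, with equality on $[-\ell_1,\ell_1]$.

For general $a,\nu>0$, the corresponding objects are obtained by scaling:
\begin{equation}\label{scaling}
\ell=\Big(\frac{\nu^{2q}}{a}\Big)^{\frac1{q+2}},\qquad \varpi_{a,\nu}(\xi)=\frac{a\ell^4}{\nu^2}\,\varpi\Big(\frac\xi\ell\Big),\qquad \Lambda(a,\nu)=\Lambda_q\,a^{\frac q{q+2}}\nu^{\frac{4q}{q+2}} .
\end{equation}
We set $\Lambda(a,0)=0$. Since $4q/(q+2)>1$, the map $v\mapsto\Lambda(a,|v|)$ is $C^1$. Its gradient along the frictionless equilibrium is
\begin{equation}\label{Zbar}
\bar Z_t=\frac{4q}{q+2}\,\Lambda_q\,\bar a_t^{\frac q{q+2}}\,|v_t|^{\frac{2q-4}{q+2}}\,v_t\qquad(\bar Z_t=0\text{ if }v_t=0).
\end{equation}

\subsection{Existence and Expansion}
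\begin{thm}\label{t.exist}
Let $q\in[1,2]$ and let Assumptions~\ref{a.base} and~\ref{a.reg} hold.
\begin{enumerate}
\item[(i)] Suppose that Assumption~\ref{a.active} holds, with arbitrary $\gamma^1,\gamma^2>0$. Then a Radner equilibrium exists for all sufficiently small $\lambda$. It satisfies $\|\sigma-\bar\sigma\|_\infty\to0$ as $\lambda\to0$, and
\[
\|S-\bar S\|_\infty+[\sigma-\bar\sigma]+[\vp^1-\bar\zeta]^2\le C\tau .
\]
\item[(ii)] Fix $\bar\gamma$. There is $c_0>0$ such that, if $|c|\le c_0$, a Radner equilibrium exists for every $\lambda>0$.
\end{enumerate}
In both cases the strategies are bounded and $|\sigma-\bar\sigma|\le\us/2$. If $q>1$, no other equilibrium has these two properties.
\end{thm}

\begin{thm}\label{t.exp}
Let $q\in[1,2)$ and consider the equilibria constructed in Theorem~\ref{t.exist}(i). Let $(Q^1,N^1)$ solve the linear equation
\[
dQ^1=\vartheta\cdot(N^1+c\bar Z)\,dt+N^1\cdot dW,\qquad Q^1_T=0 .
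\]
As $\lambda\to0$, $(\sigma-\bar\sigma)/\tau$ converges weakly in $\HH$ to $N^1+c\bar Z$, and
\begin{equation}\label{expansion}
S_0=\bar S_0-c\,\lambda^{\frac2{q+2}}\,\E^{\mathbb Q}\int_0^T\vartheta_t\cdot\bar Z_t\,dt+o\big(\lambda^{\frac2{q+2}}\big),
\end{equation}
where $\mathbb Q$ is the equivalent measure under which $W+\int_0^\cdot\vartheta\,dt$ is a Brownian motion.
\end{thm}

\begin{remark}
(i) The leading correction vanishes for equal risk aversions. It does not depend on the initial positions.

(ii) For $q=2$, part (ii) of Theorem~\ref{t.exist} is not an improvement of \cite{HMP}, which works under different assumptions on the data.

(iii) For $q=1$ we make no uniqueness claim. While nobody trades, market clearing does not force the two marginal valuations to be opposite.
\end{remark}

\section{An Example with a Gaussian Dividend}\label{s.example}
Let $d=1$, $\mathfrak S=\Sigma W_T$ with $\Sigma>0$, and $\beta^1_t=-\beta^2_t=B(t,W_t)$. Suppose that $B$ and its derivatives up to order three are bounded and that
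\begin{equation}\label{nondeg}
\inf\Big(\big|\partial_tB+\tfrac12\partial_{xx}B\big|+|\partial_xB|\Big)>0 .
\end{equation}
Examples are $B=\sin x$ and $B=t+\tanh x$. Here $\bar\sigma=\Sigma$ and $\bar\zeta_t=\theta-B(t,W_t)/\Sigma$, so only \eqref{osc} needs checking.

Suppose that \eqref{osc} fails for $p=1/2$ and some $h$. Then there are $(t_n,x_n)$ such that $r\mapsto B(t_n+r,x_n+W_r)$ oscillates by less than $1/n$ on $[0,h]$ with probability at least $1/2$. Along a subsequence, these translates of $B$ converge in $C^2_{\rm loc}$ to a function $B_\infty$ satisfying \eqref{nondeg}. The process $B_\infty(r,W_r)$ is constant on $[0,h]$ with probability at least $1/2$. On that event its diffusion coefficient and its drift both vanish, which contradicts \eqref{nondeg}.

Both theorems therefore apply. For proportional costs we have $\bar Z=(\frac23\bar av)^{(1/3)}$, and \eqref{expansion} becomes
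\[
S_0=\bar S_0+2c\bar\gamma s\Sigma\,\lambda^{2/3}\int_0^T\E\Big[\Big(\frac{\gamma^1+\gamma^2}{3}\,\Sigma\,\partial_xB(t,W_t-2\bar\gamma s\Sigma t)\Big)^{(1/3)}\Big]dt+o(\lambda^{2/3}).
\]
If $s>0$, $\partial_xB>0$ and $\gamma^1<\gamma^2$, the asset trades at a discount of exact order $\lambda^{2/3}$.

\section{Estimates for the Tracking Problem}\label{s.est}
For a given volatility, \eqref{sysY}--\eqref{foc} are the optimality conditions of the problem
\begin{equation}\label{track}
\cJ(a,\zeta)=\inf_\vp\ \E\Big[\int_0^T\frac{a_t}2(\vp_t-\zeta_t)^2dt+\cC(\vp)\Big].
\end{equation}
Throughout this section $a$ and $\zeta$ are predictable, and for a fixed constant $K$,
\begin{equation}\label{bounds}
1/K\le a\le K,\qquad |\zeta|\le K,\qquad|\vp_{0-}|\le K .
\end{equation}

\begin{lemma}\label{l.foc}
Problem \eqref{track} has a unique minimizer $\vp$, and $|\vp|\le K$. Set $F=a(\vp-\zeta)$ and $Y_t=-\E_t\int_t^TF\,dr$, so that $dY=F\,dt+Z\cdot dW$ with $Z\in\HH$. Then \eqref{foc} holds, and every admissible $\vp'$ satisfies
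\begin{equation}\label{subgrad}
\E[\cC(\vp')-\cC(\vp)]\ge-\E\int_0^TF(\vp'-\vp)\,dt .
\end{equation}
Conversely, a bounded admissible strategy satisfying \eqref{foc} is the minimizer.
\end{lemma}
\begin{proof}
The pathwise cost is convex and lower semicontinuous on $L^2(0,T)$. By Fatou's lemma, $\E\,\cC$ has the same properties on $\HH$. The objective is strictly convex and coercive, so it has a unique minimizer. Clipping at $\pm K$ increases neither term, and hence $|\vp|\le K$.

If $\psi$ is adapted, has integrable variation and vanishes before time $t$, then Fubini's theorem and optional projection give
\begin{equation}\label{ibp}
\E_t\int_t^TF\psi\,dr=-\E_t\int_{[t,T]}Y\,d\psi .
\end{equation}
For $q>1$, perturbations with a bounded derivative now yield \eqref{foc}. For $q=1$, the perturbations $\pm\mathbf 1_A\mathbf 1_{[t,T]}$ with $A\in\cF_t$ yield $|Y|\le\lambda$. The perturbations $\pm(\vp-\vp_{0-})$ yield $\E\int(\lambda|d\vp|-Y\,d\vp)=0$, and \eqref{foc} follows.

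In both cases \eqref{foc} implies $\cC(\vp')-\cC(\vp)\ge\int Y\,d(\vp'-\vp)$. With \eqref{ibp} this gives \eqref{subgrad}. By convexity of the quadratic term, \eqref{subgrad} implies optimality.
\end{proof}

The next two lemmas show that the fast variable has size one, and that this forces the agents to trade.

\begin{lemma}\label{l.size}
Let Assumption~\ref{a.active} hold, let $\lambda\le1$, and set $\rho^2=\tau+[\zeta-\bar\zeta]^2$. Then
\[
[\vp-\bar\zeta]^2\le C\rho^2,\qquad [Z]^2\le C\tau\rho^2 .
\]
If $[\zeta-\bar\zeta]^2\le K\tau$, then also $|Y|\le C\tau^{3q/(4q-2)}\le C\tau$.
\end{lemma}
\begin{proof}
Fix $t$. Let $\hat\vp=\vp$ on $[0,t]$ and $d\hat\vp=\tau^{-1}(\bar\zeta-\hat\vp)\,dr$ afterwards. Solving this linear equation gives
\[
\E_t(\hat\vp_r-\bar\zeta_r)^2\le C(e^{-2(r-t)/\tau}+\tau).
\]
The conditional expected trading cost of $\hat\vp$ after time $t$ is thus at most $C\lambda\tau^{-q}(\tau+\tau^{q/2})\le C\tau$, because $q\le2$ and $\lambda=\tau^{1+q/2}$. Let $\cC_t$ denote the cost incurred on $(t,T]$. Switching from $\vp$ to $\hat\vp$ on an event of $\cF_t$ cannot be profitable, so
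\begin{equation}\label{cost}
\E_t\Big[\int_t^T(\vp-\zeta)^2dr+\cC_t(\vp)\Big]\le C\rho^2 .
\end{equation}
This proves the first bound, and $[F]\le C\rho$.

For $q>1$, \eqref{foc} and \eqref{cost} give
\begin{equation}\label{Lm}
\E_t\int_t^T|Y|^mdr\le C\lambda^{m-1}\rho^2 .
\end{equation}
By H\"older's inequality, $[Y]\le C\lambda^{1/q}\rho^{2-2/q}$. This also holds for $q=1$, since $|Y|\le\lambda$. It\^o's formula for $Y^2$ and $\rho\ge\sqrt\tau$ now yield
\[
[Z]^2\le2[Y][F]\le C\tau^{\frac12+\frac1q}\rho^{3-\frac2q}\le C\tau\rho^2 .
\]

The last claim is clear for $q=1$, where $\lambda=\tau^{3/2}$. For $q>1$, extend $Y$ by zero after $T$. Since $F$ is bounded, $|Y_t|\le\E_t|Y_r|+C(r-t)$. The right side of \eqref{Lm} is now at most $C\tau^{3m/2}$. Averaging over $r\in[t,t+h]$ gives $|Y_t|\le C(h^{-1/m}\tau^{3/2}+h)$. Take $h=\tau^{3m/(2m+2)}=\tau^{3q/(4q-2)}$.
\end{proof}

\begin{lemma}\label{l.rec}
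Let Assumption~\ref{a.active} hold and fix $h\in(0,T]$. For all sufficiently small $\lambda$, and all data with $[\zeta-\bar\zeta]^2\le K\tau$,
\begin{equation}\label{rec}
\P_t\Big(\int_{(t,t+h]}|d\vp|\ge\omega\Big)\ge\frac p2\qquad\text{for all }t\le T-h,
\end{equation}
where $\omega=\omega(h)/4$.
\end{lemma}
\begin{proof}
By Kolmogorov's criterion there is $R$, independent of $t$, such that the $\frac14$-H\"older seminorm of $\bar\zeta$ on $[t,T]$ exceeds $R$ with conditional probability at most $p/4$.

Suppose that this seminorm is at most $R$, that $\bar\zeta$ oscillates by at least $4\omega$ on $[t,t+h]$, and that the variation of $\vp$ there is less than $\omega$. At some time in the window, $\bar\zeta$ is then at distance at least $3\omega/2$ from the range of $\vp$. Hence $|\vp-\bar\zeta|\ge\omega$ on an interval of length $l=\min\{h/2,(\omega/2R)^4\}$. By Lemma~\ref{l.size}, this has conditional probability at most $C\tau/(l\omega^2)$, which is below $p/4$ for small $\lambda$. Now \eqref{rec} follows from \eqref{osc}.
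\end{proof}

We come to the main estimate. It will also be applied in a larger filtration, so we state it on a general filtered space.

\begin{prop}\label{p.stab}
Let $(a,\zeta,\vp,Y)$ and $(a',\zeta',\vp',Y')$ satisfy \eqref{bounds} and \eqref{foc}, with admissible strategies bounded by $K$. Suppose that $Y_t=-\E_t\int_t^Ta(\vp-\zeta)\,dr$ is continuous, and likewise for $Y'$. Suppose that $\vp=\vp'$ before time $t_0$, and let $M$ be the martingale part of $Y-Y'$. Then
\begin{equation}\label{stab}
\E_{t_0}\big[\langle M\rangle_T-\langle M\rangle_{t_0}\big]\le\kappa\,\E_{t_0}\int_{t_0}^T\big(|a-a'|^2+|\zeta-\zeta'|^2\big)dt
\end{equation}
holds with $\kappa=C$.

Set $\varepsilon=\|Y\|_\infty$ if $q>1$ and $\varepsilon=\lambda$ if $q=1$. If $\vp$ satisfies \eqref{rec} and $\varepsilon\le h\omega$, then \eqref{stab} holds with $\kappa=Ch$. The constants $C$ depend only on $K$, $T$ and, in the second statement, $p$.
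\end{prop}
\begin{proof}
Write $D=Y-Y'$, $\psi=\vp-\vp'$ and $f=F-F'$, so that $dD=f\,dt+dM$ and $D_T=0$. In this proof $\|X\|^2$ stands for $\E_{t_0}\int_{t_0}^T|X|^2dt$. Let $\Delta^2=\|a-a'\|^2+\|\zeta-\zeta'\|^2$.

\emph{Step 1: Monotonicity.} We claim that, as measures on $[0,T]$,
\begin{equation}\label{diss}
2\varepsilon\,D\,d\psi\ge D^2|d\vp|,\qquad D\,d\psi\ge0 .
\end{equation}
For $q>1$ we have $\dot\vp=(Y/\lambda)^{(m-1)}$, and the claim follows from
\[
(y-y')\big(y^{(m-1)}-y'^{(m-1)}\big)\ge\tfrac12\big(|y|^{m-2}+|y'|^{m-2}\big)(y-y')^2 .
\]
The two sides differ by $\frac12(|y|^{m-2}-|y'|^{m-2})(y^2-y'^2)\ge0$. For $q=1$, \eqref{foc} gives $D\,d\vp=|D||d\vp|$, $-D\,d\vp'\ge0$ and $|D|\le2\lambda$, and the claim follows again.

Let $\cD=\E_{t_0}\int_{[t_0,T]}D\,d\psi\ge0$. By \eqref{ibp}, $\cD+\E_{t_0}\int_{t_0}^Tf\psi\,dt=0$. Moreover $|f-a\psi|\le C(|a-a'|+|\zeta-\zeta'|)$. Young's inequality gives
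\begin{equation}\label{energy}
\cD+\|\psi\|^2+\|f\|^2\le C\Delta^2 .
\end{equation}
It\^o's formula for $D^2$ gives
\begin{equation}\label{bracket}
\E_{t_0}\big[\langle M\rangle_T-\langle M\rangle_{t_0}\big]\le2\|D\|\,\|f\| .
\end{equation}
Since $D_t^2\le(T-t)\E_t\int_t^Tf^2dr$, we have $\|D\|\le T\|f\|$. This proves the first statement.

\emph{Step 2: A Poincar\'e inequality.} Let $t_0\le t\le T-h$. On the event in \eqref{rec},
\[
D_t^2\le2\min_{[t,t+h]}D^2+2\max_{r\in[t,t+h]}|D_r-D_t|^2
\le\frac2\omega\int_{(t,t+h]}D^2|d\vp|+2\max_{r\in[t,t+h]}|D_r-D_t|^2 .
\]
Multiply by the indicator of this event and condition on time $t$. Doob's inequality and \eqref{diss} give
\[
\frac p2D_t^2\le\E_t\Big[\frac{4\varepsilon}\omega\int_{(t,t+h]}D\,d\psi+4h\int_t^{t+h}f^2dr+16\big(\langle M\rangle_{t+h}-\langle M\rangle_t\big)\Big].
\]
For $t>T-h$ we use $D_t^2\le h\,\E_t\int_t^Tf^2dr$ instead. Integrating over $t$, and using $\varepsilon\le h\omega$ and \eqref{bracket}, we obtain
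\[
\|D\|^2\le C\big(h^2\cD+h^2\|f\|^2+h\|D\|\,\|f\|\big).
\]
Hence $\|D\|\le Ch\Delta$ by \eqref{energy}. Inserting this in \eqref{bracket} proves the second statement.
\end{proof}

\section{Proof of the Main Theorems}\label{s.proof}
We use the standard estimate for backward equations \cite{EPQ}. Suppose that $dQ=g\,dt+N\cdot dB$ for a Brownian motion $B$, that $Q_T=0$, and that $N\in\HH$. If $|g|\le L'|N|+g_0$, then
\begin{equation}\label{bsde}
Q_t^2+\E_t\int_t^T|N|^2dr\le C(L',T)\,\E_t\int_t^Tg_0^2\,dr .
\end{equation}
Cases (i) and (ii) below are those of Theorem~\ref{t.exist}. In case (ii) we assume $|c|\le1/2$. Since $\Gamma=2\bar\gamma/(1-c^2)$, all constants are then uniform in $c$.

\subsection{The Truncated System}
Let $\pi$ be the projection onto the closed ball of radius $\us/2$ in $\R^d$. For $z\in\HH$ set
\[
\sigma^z=\bar\sigma+\pi(z),\qquad a^z=\Gamma|\sigma^z|^2,\qquad\zeta^z=\theta-\frac{\beta\cdot\sigma^z}{|\sigma^z|^2}.
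\]
These data satisfy \eqref{bounds} and $|\zeta^z-\bar\zeta|^2\le K|\pi(z)|^2$ for a suitable $K$. They are Lipschitz functions of $(z,\Xi)$. Let $(\vp,Y,Z)$ be given by Lemma~\ref{l.foc}. The function
\[
g(t,y)=\vartheta_t\cdot\pi(y)+\bar\gamma s|\pi(y)|^2
\]
is Lipschitz in $y$ and vanishes at $y=0$. Hence
\[
dQ=g(t,N+cZ)\,dt+N\cdot dW,\qquad Q_T=0,
\]
has a unique square-integrable solution. We define $\Phi(z)=N+cZ$.

In case (i), let $\cB=\{z\in\HH:[z]^2\le\tau\}$, which is closed in $\HH$. By \eqref{bsde} and Lemma~\ref{l.size},
\begin{equation}\label{ball}
\|Q\|_\infty^2+[\Phi(z)]^2\le C[Z]^2\le C\tau\big(\tau+[\pi(z)]^2\big)\qquad\text{for all }z\in\HH .
\end{equation}
For small $\lambda$, therefore, $\Phi$ maps $\cB$ into itself. Since $[\pi(z)]$ is finite and at most $[z]$, every fixed point of $\Phi$ in $\HH$ satisfies $[z]\le C\tau$ and lies in $\cB$.

For any fixed $h$, Lemmas~\ref{l.size} and~\ref{l.rec} show that the second part of Proposition~\ref{p.stab} applies to all $z\in\cB$ once $\lambda$ is small. Thus \eqref{stab} holds with a constant $\kappa=\kappa_\lambda$ that tends to $0$ with $\lambda$.

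In case (ii), let $\cB=\HH$ and use \eqref{stab} with $\kappa=C$. In either case $c^2\kappa$ can be made as small as we wish.

For $z,z'\in\cB$, estimate \eqref{bsde} for the difference of the two backward equations and \eqref{stab} with $t_0=0$ give
\[
\|\Phi(z)-\Phi(z')\|^2\le Cc^2\|Z-Z'\|^2\le Cc^2\kappa\,\|z-z'\|^2 .
\]
So $\Phi$ is a contraction of $\cB$, and it has a unique fixed point $z$ in $\HH$.

\subsection{Removing the Truncation}
\begin{prop}\label{p.sup}
If $c^2\kappa$ is small enough, the fixed point satisfies $\|z\|_\infty^2\le Cc^2\kappa$.
\end{prop}
\begin{proof}
Let $k(t)$ be the essential supremum of $|\pi(z)|$ on $\Omega\times[t,T]$. This function is bounded and nonincreasing. Fix $t_0<t_1$ and work in the filtration of $(W,W')$. The processes $(\tilde\vp,\tilde Y,\tilde Z,\tilde Q,\tilde N,\tilde z)$ solve the truncated system driven by $\tilde W$ with data $\tilde\Xi$, and they agree with the original ones before $t_0$. Property \eqref{rec} is unaffected by the independent enlargement.

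For an $\R^d$-valued process $X$, define $X^\sharp=(X,-\tilde X)$ on $(t_0,t_1]$ and $X^\sharp=(X-\tilde X,0)$ on $(t_1,T]$. This is the integrand of $\int X\cdot dW-\int\tilde X\cdot d\tilde W$ with respect to $(W,W')$. We have $|X-\tilde X|\le\sqrt2|X^\sharp|$ and $z^\sharp=N^\sharp+cZ^\sharp$.

Proposition~\ref{p.stab} and Assumption~\ref{a.reg} give
\begin{equation}\label{res1}
\E_{t_0}\int_{t_0}^T|Z^\sharp|^2dr\le C\kappa\Big(\E_{t_0}\int_{t_0}^T|z^\sharp|^2dr+t_1-t_0\Big).
\end{equation}
The drift of $Q-\tilde Q$ at time $r$ is bounded by $C(|N^\sharp|+|c||Z^\sharp|+k(r)|\Xi-\tilde\Xi|)$. By \eqref{bsde} and Assumption~\ref{a.reg},
\begin{equation}\label{res2}
\E_{t_0}\int_{t_0}^T|z^\sharp|^2dr\le Cc^2\,\E_{t_0}\int_{t_0}^T|Z^\sharp|^2dr+C(t_1-t_0)\int_{t_0}^Tk^2dr .
\end{equation}
Insert \eqref{res1} in \eqref{res2} and absorb the term containing $z^\sharp$, which is possible for small $c^2\kappa$. Since $|z|\le|z^\sharp|$ on $(t_0,t_1]$, we get
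\[
\E_{t_0}\int_{t_0}^{t_1}|z|^2dr\le(t_1-t_0)\,G(t_0),\qquad G(t):=C\Big(c^2\kappa+\int_t^Tk^2dr\Big).
\]

Fix $t$. The sets $A\times(t_0,t_1]$ with $t_0\ge t$ and $A\in\cF_{t_0}$ form a semiring that generates the predictable sets in $\Omega\times(t,T]$. On this semiring, the measure $|z|^2\,d\P\,dr$ is dominated by $G(t)\,d\P\,dr$. Hence $|z|^2\le G(t)$ almost everywhere on $\Omega\times[t,T]$. In particular $k(t)^2\le G(t)$, and Gronwall's lemma gives $k^2\le Cc^2\kappa$. Therefore $|z|^2\le G(0)\le Cc^2\kappa$.
\end{proof}

\subsection{Existence and Uniqueness}\label{s.verif}
\begin{proof}[Proof of Theorem~\ref{t.exist}]
By Proposition~\ref{p.sup} we may assume $|z|\le\us/2$. Then $\pi(z)=z$, and \eqref{sysY}--\eqref{sysQ} hold. Set $S=\bar S+Q+cY$, $\vp^1=\vp$ and $\vp^2=s-\vp$. Then $S_T=\mathfrak S$, the volatility of $S$ is $\sigma=\bar\sigma+z$, and its drift is the bounded process
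\[
\mu=\bar\gamma\,\sigma\cdot(s\sigma+b)+cF .
\]
Let $A^n=\sigma\cdot(\vp^n\sigma+\beta^n)$. We have $F=\frac12(\gamma^1A^1-\gamma^2A^2)$ and $A^1+A^2=\sigma\cdot(s\sigma+b)$. It follows that
\begin{equation}\label{mu}
\mu=\tfrac12(\gamma^1A^1+\gamma^2A^2),\qquad \mu-\gamma^1A^1=-F,\qquad\mu-\gamma^2A^2=F .
\end{equation}
Let $\vp'$ be admissible for agent 1. By concavity and \eqref{mu}, both $J^1(\vp')-J^1(\vp)$ and $J^2(s-\vp')-J^2(s-\vp)$ are at most $-\E\int_0^TF(\vp'-\vp)\,dt$. Since $\cC(s-\vp')=\cC(\vp')$, inequality \eqref{subgrad} shows that both agents behave optimally. The bounds in (i) follow from \eqref{ball}, Lemma~\ref{l.size} and Proposition~\ref{p.sup}.

Now let $q>1$, and take any equilibrium with bounded strategies and $|\sigma-\bar\sigma|\le\us/2$. Perturbing each agent's strategy as in Lemma~\ref{l.foc} gives
\[
\lambda(\dot\vp^n_t)^{(q-1)}=\E_t\int_t^T(\mu-\gamma^nA^n)\,dr .
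\]
By market clearing the two left sides add up to zero. So $\E_t\int_t^T(2\mu-\gamma^1A^1-\gamma^2A^2)\,dr$ vanishes identically, and \eqref{mu} follows. Thus $\vp^1$ satisfies \eqref{sysY}--\eqref{foc}, and by Lemma~\ref{l.foc} it solves the tracking problem. The process $S-\bar S-cY$ solves \eqref{sysQ}. Hence $\sigma-\bar\sigma$ is the fixed point of $\Phi$, which determines $S$ and the strategies.
\end{proof}

\subsection{The Expansion}
\begin{proof}[Proof of Theorem~\ref{t.exp}]
Let $a=a^z$ and $\zeta=\zeta^z$ be the equilibrium data, which depend on $\lambda$. Take a bounded predictable $\R^d$-valued process $w$, a number $\eta\in\R$, and $I=\int_0^\cdot w\cdot dW$. For any admissible $\vp'$,
\[
\frac a2(\vp'-\zeta-\eta I)^2\ge\frac a2(\vp-\zeta)^2+F(\vp'-\vp-\eta I).
\]
It\^o's formula for $YI$ gives $\E\int_0^TFI\,dt=-\E\int_0^TZ\cdot w\,dt$. Together with \eqref{subgrad}, this yields
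\begin{equation}\label{convex}
\eta\,\E\int_0^TZ\cdot w\,dt\le\cJ(a,\zeta+\eta I)-\cJ(a,\zeta).
\end{equation}

By Theorem~\ref{t.exist}, $a/\bar a\to1$ uniformly and $\|\zeta-\bar\zeta\|\le C\tau$. Replacing $a$ by $\bar a$ changes each value by a factor $1+o(1)$. We may therefore apply Proposition~\ref{p.value} below to both terms in \eqref{convex}:
\[
\limsup_{\lambda\to0}\ \eta\,\E\int_0^T\frac Z\tau\cdot w\,dt\le\E\int_0^T\big(\Lambda(\bar a,|v+\eta w|)-\Lambda(\bar a,|v|)\big)dt .
\]
Divide by $|\eta|$ and let $\eta\to0$ from either side. By \eqref{Zbar}, $\E\int_0^T(Z/\tau-\bar Z)\cdot w\,dt\to0$. Since $Z/\tau$ is bounded in $\HH$, it converges weakly to $\bar Z$.

The pair $(Q/\tau,N/\tau)$ solves the linear equation
\[
dQ'=(\vartheta\cdot N'+g_\lambda)\,dt+N'\cdot dW,\quad Q'_T=0,\qquad g_\lambda=c\,\vartheta\cdot\frac Z\tau+\bar\gamma s\frac{|z|^2}\tau .
\]
The last term of $g_\lambda$ has norm at most $C\|z\|_\infty\|z\|/\tau\to0$. So $g_\lambda$ converges weakly to $c\,\vartheta\cdot\bar Z$. By \eqref{bsde}, $(Q_0',N')$ is a bounded linear function of $g_\lambda$. Hence $Q_0/\tau\to Q^1_0$, and $N/\tau\to N^1$ weakly. This proves the statement on $\sigma-\bar\sigma=N+cZ$.

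Finally, $3q/(4q-2)>1$ for $q<2$, so $Y_0=o(\tau)$ by Lemma~\ref{l.size}. Thus $S_0=\bar S_0+\tau Q^1_0+o(\tau)$, and Girsanov's theorem gives \eqref{expansion}.
\end{proof}

\section{Appendix}
Results of the following type are known; see \cite{CRT,CHM,ST}. We give a proof because we allow measurable coefficients and a vanishing $v$. The truncated multiple of the corrector in Step 3 is adapted from \cite[Section 6.2]{BCE}. Definition \eqref{track} makes sense for any target in $\HH$.

\begin{prop}\label{p.value}
Let $q\in[1,2)$. Let $a$ be predictable with $1/K\le a\le K$, and let $\zeta=\zeta_0+\int u\,dt+\int v\cdot dW$ with bounded $u,v$. If $\|e_\lambda\|=o(\sqrt\tau)$, then
\[
\lim_{\lambda\to0}\tau^{-1}\cJ(a,\zeta+e_\lambda)=\E\int_0^T\Lambda(a_t,|v_t|)\,dt .
\]
\end{prop}
\begin{proof}
\emph{Step 1: Reduction.} By translation we may assume $\vp_{0-}=0$. Write $\cJ(\zeta)=\cJ(a,\zeta)$. This functional is even and convex, and $\cJ(r\zeta)\le r^2\cJ(\zeta)$ for $r\ge1$. Hence
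\[
\cJ(\zeta+\zeta')\le\frac{\cJ(\zeta)}{r}+\frac{\cJ(\zeta')}{1-r}\qquad\text{for }0<r<1 .
\]
Optimizing over $r$ shows that $\sqrt{\cJ}$ is subadditive.

Three parts of the target are negligible. Not trading gives $\cJ(e_\lambda)=o(\tau)$. Exact tracking gives $\cJ(\int u\,dt)\le C\lambda=o(\tau)$. Trading at a constant rate until time $\lambda^{1/q}$ gives $\cJ(\zeta_0)\le C\lambda^{1/q}=o(\tau)$, because $q<2$.

Next, for the target $I=\int w\cdot dW$, the strategy $\dot\vp=(I-\vp)/\tau$ satisfies $\|\vp-I\|^2\le\tau\|w\|^2$. Therefore $\cJ(I)\le C\tau(\|w\|^2+\|w\|^q)$. By subadditivity and approximation in $\HH$, it is enough to treat $\zeta=\int v\cdot dW$, where $v$ is a bounded simple process and $|v|$ is bounded away from zero.

Fix such a $v$, and let $a^*$ be a simple process with values in $[1/K,K]$. Take a common grid $(t_i)$, so that $(a^*,|v|)=(a_i,\nu_i)$ on $(t_i,t_{i+1}]$ with $\cF_{t_i}$-measurable values. These values lie in a compact subset of $(0,\infty)^2$ that does not depend on $a^*$. Write $\varpi_i=\varpi_{a_i,\nu_i}$ and $\Lambda_i=\Lambda(a_i,\nu_i)$. Below, $C$ is independent of $a^*$ and of the grid, while the $O(\tau^2)$ terms may depend on them.

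Let $\xi=(\vp-\zeta)/\sqrt\tau$ and, for $q>1$, $\alpha=\sqrt\tau\dot\vp$. The running cost is $\tau(\frac a2\xi^2+\frac1q|\alpha|^q)$. For $\phi\in C^2$,
\begin{equation}\label{ito}
\tau^2d\phi(\xi)=\tau\Big(\alpha\phi'(\xi)+\frac{\nu_i^2}2\phi''(\xi)\Big)dt-\tau^{3/2}\phi'(\xi)\,v\cdot dW\qquad\text{on }(t_i,t_{i+1}] .
\end{equation}
For $q=1$ the term $\tau\alpha\phi'dt$ is replaced by $\lambda\phi'd\vp$, with the usual correction at jumps.

\emph{Step 2: Upper bound.} For $q>1$ use the feedback $\alpha=-\varpi_i'(\xi)^{(m-1)}$. It is locally Lipschitz. Since $|\varpi_i'|^{m-1}$ grows like $|\xi|^{2-2/m}$, it satisfies $\alpha\xi\le C-\xi^2/C$. It\^o's formula for $\xi^4$ then gives $\sup_t\E\xi_t^4\le C$. For this feedback $\alpha\varpi_i'+\frac1q|\alpha|^q=-\frac1m|\varpi_i'|^m$. By \eqref{corr} and \eqref{ito}, the expected cost on $(t_i,t_{i+1}]$, computed with the weight $a_i$, is
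\[
\tau\,\E[\Lambda_i](t_{i+1}-t_i)+O(\tau^2).
\]

For $q=1$, move $\xi$ at time $t_i$ into the smallest interval at whose endpoints $\varpi_i'=\pm1$, and reflect it there. The move costs $O(\lambda\sqrt\tau)=O(\tau^2)$, and \eqref{ito} gives the same expected cost.

In both cases, replacing $a^*$ by $a$ adds at most $C\tau\|a-a^*\|$. Letting $\lambda\to0$ and then $a^*\to a$ in $\HH$ proves the upper bound.

\emph{Step 3: Lower bound.} Fix $\delta\in(0,1)$ and a smooth function $\chi$ with $\mathbf 1_{[-1/2,1/2]}\le\chi\le\mathbf 1_{[-1,1]}$. Define bounded functions $\phi_i$ by
\[
\phi_i(0)=0,\qquad\phi_i'(\xi)=(1-\delta)\chi(\xi/R)\,\varpi_i'(\xi).
\]
Since $\varpi_i''$ is bounded and $\varpi_i'(0)=0$, we have $|\phi_i''-(1-\delta)\varpi_i''|\le C\mathbf 1_{\{|\xi|\ge R/2\}}$ with $C$ independent of $R$. We claim that for $R$ large, independently of $a^*$,
\begin{equation}\label{subsol}
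\frac{\nu_i^2}2\phi_i''-\frac1m|\phi_i'|^m+\frac{a_i}2\min(\xi^2,R^2)\ge(1-\delta)\Lambda_i .
\end{equation}
For $q=1$ the middle term is omitted, and $|\phi_i'|\le1$. Indeed, for $|\xi|\le R$ the corrector equation bounds the left side from below by
\[
(1-\delta)\Lambda_i+\frac{\delta a_i}2\xi^2-C\mathbf 1_{\{|\xi|\ge R/2\}} .
\]
For $|\xi|>R$ the left side equals $a_iR^2/2$. This proves the claim.

Take any admissible strategy and apply \eqref{ito} to $\phi_i$. Use $\alpha\phi_i'+\frac1q|\alpha|^q\ge-\frac1m|\phi_i'|^m$ if $q>1$, and $|\phi_i'|\le1$ if $q=1$. Also use $a\xi^2\ge a_i\min(\xi^2,R^2)-R^2|a-a_i|$. Summing over $i$, we obtain from \eqref{subsol}
\[
\cJ(\zeta)\ge\tau(1-\delta)\,\E\int_0^T\Lambda(a^*,|v|)\,dt-C\tau R^2\|a-a^*\|-O(\tau^2).
\]
Divide by $\tau$, and let $\lambda\to0$, then $a^*\to a$, and finally $\delta\to0$.
\end{proof}

{\footnotesize
\begin{thebibliography}{99}
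\bibitem{ATHL} R.~Almgren, C.~Thum, E.~Hauptmann and H.~Li. Direct estimation of equity market impact. \emph{Risk} 18, 2005.
\bibitem{BCE} E.~Bayraktar, T.~Cay\'e and I.~Ekren. Asymptotics for small nonlinear price impact: a PDE approach to the multidimensional case. \emph{Math. Finance} 31:36--108, 2021.
\bibitem{BFHM} B.~Bouchard, M.~Fukasawa, M.~Herdegen and J.~Muhle-Karbe. Equilibrium returns with transaction costs. \emph{Finance Stoch.} 22:569--601, 2018.
\bibitem{CRT} J.~Cai, M.~Rosenbaum and P.~Tankov. Asymptotic lower bounds for optimal tracking: a linear programming approach. \emph{Ann. Appl. Probab.} 27:2455--2514, 2017.
\bibitem{CHM} T.~Cay\'e, M.~Herdegen and J.~Muhle-Karbe. Trading with small nonlinear price impact. \emph{Ann. Appl. Probab.} 30:706--746, 2020.
\bibitem{EPQ} N.~El Karoui, S.~Peng and M.~C. Quenez. Backward stochastic differential equations in finance. \emph{Math. Finance} 7:1--71, 1997.
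\bibitem{GY} S.~Geiss and J.~Ylinen. Decoupling on the Wiener space, related Besov spaces, and applications to BSDEs. \emph{Mem. Amer. Math. Soc.} 272, 2021.
\bibitem{GMS} L.~Gonon, J.~Muhle-Karbe and X.~Shi. Asset pricing with general transaction costs: theory and numerics. \emph{Math. Finance} 31:595--648, 2021.
\bibitem{GW} P.~Guasoni and M.~H. Weber. Nonlinear price impact and portfolio choice. \emph{Math. Finance} 30:341--376, 2020.
\bibitem{HM} M.~Herdegen and J.~Muhle-Karbe. Stability of Radner equilibria with respect to small frictions. \emph{Finance Stoch.} 22:443--502, 2018.
\bibitem{HMP} M.~Herdegen, J.~Muhle-Karbe and D.~Possama\"i. Equilibrium asset pricing with transaction costs. \emph{Finance Stoch.} 25:231--275, 2021.
\bibitem{LQ} M.~Loewenstein and Z.~Qin. An equilibrium model of imperfect hedging: transaction costs, heterogeneity in risk aversion, and return volatility. \emph{Rev. Financ. Stud.}, 2025.
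\bibitem{MSY} J.~Muhle-Karbe, X.~Shi and C.~Yang. An equilibrium model for the cross section of liquidity premia. \emph{Math. Oper. Res.} 48, 2023.
\bibitem{PW} S.~Peng and Z.~Wu. Fully coupled forward-backward stochastic differential equations and applications to optimal control. \emph{SIAM J. Control Optim.} 37:825--843, 1999.
\bibitem{Shi} X.~Shi. \emph{Equilibrium Asset Pricing with Transaction Costs}. PhD thesis, Carnegie Mellon University, 2020.
\bibitem{ST} H.~M. Soner and N.~Touzi. Homogenization and asymptotics for small transaction costs. \emph{SIAM J. Control Optim.} 51:2893--2921, 2013.
\bibitem{Weston} K.~Weston. Existence of a Radner equilibrium in a model with transaction costs. \emph{Math. Financ. Econ.} 12:517--539, 2018.
\end{thebibliography}}

\end{document}
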